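# Bounds and exact arrest profile for breathers in a damped chain with Hertzian contact

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study breather arrest in a semi-infinite chain of damped linear oscillators with power-law coupling of exponent $\delta>1$. The known scaling laws for this phenomenon rest on simulations and on a two-oscillator model. Here the full chain is treated rigorously. For every localized excitation of size $A$ and damping $\lambda<2$, the conjectured power-law profile is an upper envelope, with an explicit depth proportional to $A^{\delta-1}/\lambda$ and a doubly exponential remainder. Strong excitations obey a smaller bound, proportional to $A^{(\delta-1)/(\delta+1)}/\lambda$. After an impact, the logarithm of the amplitude at site $n$ is asymptotic to $-\Gamma\delta^n$ with $0<\Gamma<\infty$. For weak excitations, in a power-law range of damping, the envelope is sharp up to constants. To show this, we construct exact solitary waves of the discrete $p$-Schrödinger equation, and solutions of the damped chain that follow them for all time. One function then describes the power-law stage, the crossover and the arrest.

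## 1. Introduction

Discrete breathers are localized oscillations of nonlinear lattices, and they may be pinned or may travel [1]. They are especially well localized when the coupling has no linear part. An example is a chain of oscillators in Hertzian contact, where simulations show that an impact launches a travelling breather [2].

With damping, such a breather stops. Mojahed, Gendelman and Vakakis [3] described this *breather arrest* (BA) for cubic coupling. Strozzi and Gendelman [4] observed two stages in simulations of the Hertzian chain: power-law decay, followed by hyper-exponential decay. By identifying each beat of two coupled oscillators with one step of the breather, they proposed

$$n_{\rm arrest}\sim \frac{A^{\delta-1}}{\lambda},\qquad A_{\max}(n)\approx A\Big(1-\frac{n}{n_{\rm arrest}}\Big)^{1/(\delta-1)} . \tag{1}$$

This identification is heuristic, and it does not reach the second stage. Later numerical work considered hysteretic damping [5]. To our knowledge, neither stage has been derived from the equations of the chain.

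More is known without damping. Small oscillations are then governed by the discrete $p$-Schrödinger (DpS) equation [6]. This approximation has been justified for slow times up to order $|\ln A|$ [7]. The DpS equation has pinned breathers [8]. Its numerically computed travelling breathers generally carry oscillatory tails, which nearly vanish at special parameter values [9].

Our goal is to establish BA in the chain itself. We prove that (1) gives an upper bound for all localized excitations, find the exact rate of the second stage, and construct excitations that attain (1) up to constant factors. These breathers cross a number of sites that may grow as a power of $1/A$. They are prepared on a few sites near the edge, and we do not prove the matching lower bound for a single-site impact.

Section 2 states the results and proves the bounds. Section 3 develops the reduced model and constructs the arrested breather. Section 4 contains the conclusions.

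## 2. Breather arrest in a chain with power-law contact

Consider the dimensionless chain

$$\ddot u_n+\lambda\dot u_n+u_n=f_{n-1}-f_n,\qquad n\ge1, \tag{2}$$

where $f_0=0$, $f_n=f(r_n)$, $r_n=u_n-u_{n+1}$ and $0<\lambda<2$. The coupling is

$$f(x)=x_+^\delta-\sigma x_-^\delta,\qquad x_\pm=\max(\pm x,0),\quad \delta>1,\quad 0\le\sigma\le1 .$$

Hertzian contact has $\delta=3/2$, $\sigma=0$, and cubic coupling has $\delta=3$, $\sigma=1$. Let $F(x)=\int_0^xf$. The system is locally Lipschitz in $\ell^2\times\ell^2$ and its mechanical energy does not increase, so solutions are global. Set

$$\omega=\sqrt{1-\lambda^2/4},\qquad \psi_n=\dot u_n+\Big(\frac\lambda2+i\omega\Big)u_n,\qquad E_n=\sum_{k\ge n}\Big(\frac{|\psi_k|^2}2+F(r_k)\Big).$$

Then $u_n=\operatorname{Im}\psi_n/\omega$, and (2) becomes

$$\dot\psi_n=(i\omega-\lambda/2)\psi_n+f_{n-1}-f_n . \tag{3}$$

An *excitation of size $A$ and width $n_0$* is an initial state that vanishes for $n>n_0$ and has $E_1(0)\le A^2/2$. The *impact* of [4] has $\dot u_1(0)=A$ and all other data zero, so it has size $A$ and width 1.

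Let $A_{\max}(n)=\sup_{t\ge0}|u_n(t)|$. For a threshold $0<\eta<1$, let $n_{\rm arrest}(\eta)$ be the last site with $A_{\max}(n)\ge\eta A$, or zero if there is none. Finally, put

$$\beta=\frac1{\delta-1},\qquad \varepsilon=\frac{A^{\delta-1}}{\omega^\delta},\qquad T=\frac{2\beta\varepsilon}{\lambda}.$$

Constants denoted by $C$ or implied by $O(\cdot)$ depend only on $\delta$ and $\sigma$.

**Result 1 (every excitation is arrested).** *Let $(p,b)$ be either of the pairs*

$$\Big(\delta,\ \big(\sqrt2/\omega\big)^{\delta}\Big),\qquad \Big(\frac{2\delta}{\delta+1},\ \Big(\frac{\delta+1}2\Big)^{\delta/(\delta+1)}\Big), \tag{4}$$

*and let $N=2ebA^{p-1}/(\lambda\ln p)$. For every excitation of size $A$ and width $n_0$, and every $d=n-n_0\ge0$,*

$$\big(\omega A_{\max}(n)\big)^{p-1}\le A^{p-1}\Big(1-\frac dN\Big)_+ +\frac{\lambda}{2e^2b}\exp\Big(1-p^{(d-N)_+}\Big). \tag{5}$$

*Moreover,*

$$n_{\rm arrest}(\eta)\le n_0+N+\log_p\Big(1+(p-1)\ln\frac1{\omega\eta}\Big). \tag{6}$$

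The first pair gives the exponents in (1). The second shows that (1) cannot extend to strong impacts. For Hertzian contact and large $A$, it replaces $A^{1/2}/\lambda$ by $A^{1/5}/\lambda$.

**Result 2 (exact rate of the second stage).** *For the impact with any $A>0$ and $0<\lambda<2$, there is $\Gamma\in(0,\infty)$ such that*

$$\lim_{n\to\infty}\delta^{-n}\ln A_{\max}(n)=-\Gamma . \tag{7}$$

In particular, $n_{\rm arrest}(\eta)-\log_\delta\ln(1/\eta)$ stays bounded as $\eta\to0$. The measured depth therefore depends very weakly on the threshold.

**Result 3 (the arrest law is attained).** *There are constants $c,\kappa,\varepsilon_0>0$ and a nonzero, doubly exponentially decaying function $\varphi\in C^1(\mathbb R,\mathbb C)$, depending only on $\delta$ and $\sigma$, with the following property. Let $\varepsilon\le\varepsilon_0$ and $1\le T\le\varepsilon^{-\kappa}$, and put $N_*=cT$. Then some excitation of size $A$ and width $2m$, with $m=O(\ln\ln(1/\varepsilon))$, satisfies*

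$$\psi_n(t)=Ae^{(i\omega-\lambda/2)t}\Big[\varphi\Big(n-m-N_*\big(1-e^{-(\delta-1)\lambda t/2}\big)\Big)+O(\sqrt\varepsilon)\Big] \tag{8}$$

*uniformly for $n\ge1$ and $t\ge0$. For all $n\ge2m$,*

$$A_{\max}(n)=\frac{A}{N_*^{\beta}}\Big[\Psi(n-m-N_*)+O(\varepsilon^{1/4})\Big],\qquad \Psi(\xi)=\max_{x\ge\xi}\,(x-\xi)^\beta|\varphi(x)| . \tag{9}$$

Up to constants, the admissible damping range is $A^{(\delta-1)(1+\kappa)}\le\lambda\le A^{\delta-1}$. Result 3 is proved in Section 3, where both laws (1) are recovered from (9).

### 2.1. The penetration depth

We estimate local energies site by site, as in classical propagation bounds for anharmonic lattices [10]. Use (3), summation by parts, and the identities $\operatorname{Re}(\psi_k-\psi_{k+1})=\dot r_k+\lambda r_k/2$ and $xf(x)=(\delta+1)F(x)$. They give

$$\dot E_n=-\frac\lambda2\sum_{k\ge n}\Big(|\psi_k|^2+(\delta+1)F(r_k)\Big)+f_{n-1}\operatorname{Re}\psi_n\le-\lambda E_n+|f_{n-1}|\sqrt{2E_n}. \tag{10}$$

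Let $x_n=e^{\lambda t/2}\sqrt{2E_n}/A$. Since $f_0=0$, we have $x_n\le x_1\le1$.

The contact force can be bounded in two ways:

$$|f_{n-1}|\le|r_{n-1}|^\delta\le\Big(\frac{|\psi_{n-1}|+|\psi_n|}{\omega}\Big)^\delta,\qquad |f_{n-1}|\le\big((\delta+1)F(r_{n-1})\big)^{\delta/(\delta+1)} .$$

Hence $|f_{n-1}|\le b(2E_{n-1})^{p/2}$ for both pairs in (4). For $n>n_0$ we have $E_n(0)=0$, and integration of (10) yields

$$x_n(t)\le bA^{p-1}\int_0^t q(t')\,x_{n-1}(t')^p\,dt',\qquad q(t)=e^{-(p-1)\lambda t/2}. \tag{11}$$

We compare $x_n$ with a decelerating front. Define

$$\chi(\xi)=\exp\frac{1-p^\xi}{p-1},\qquad \xi_n(t)=n-n_0-N\big(1-q(t)\big).$$

Since $\chi(\xi-1)^p=e\chi(\xi)$, the choice of $N$ gives

$$\frac d{dt}\chi(\xi_n)=bA^{p-1}q\,p^{\xi_n}\chi(\xi_{n-1})^p. \tag{12}$$

We claim that $x_n\le\chi(\xi_n)$ for all $n\ge n_0$. If $\xi_n(t)\le0$, this follows from $x_n\le1$, which covers $n=n_0$. If $\xi_n(t)>0$, then $\xi_n>0$ on $[0,t]$, because $\xi_n$ decreases. In that case (11), (12) and the claim for $n-1$ give $x_n(t)\le\chi(\xi_n(t))$. By induction,

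$$\big(\omega|u_n(t)|/A\big)^{p-1}\le q\,\min\big\{1,\exp(1-p^{\xi})\big\},\qquad \xi=d-N+Nq. \tag{13}$$

It remains to maximize over $q$. For $d\le N$, write $q=1-d/N+\xi/N$ and use $p^\xi\ge1+\xi\ln p$. The right side of (13) is at most

$$1-\frac dN+\max_{\xi\ge0}\frac{\xi e^{-\xi\ln p}}N=1-\frac dN+\frac1{eN\ln p}.$$

For $d\ge N$, use $p^\xi\ge p^{d-N}+Nq\ln p$. The right side of (13) is then at most $\exp(1-p^{d-N})/(eN\ln p)$. Since $A^{p-1}/(eN\ln p)=\lambda/(2e^2b)$, this proves (5).

Equation (13) also gives $\omega A_{\max}(n)\le A\chi(d-N)$, which implies (6). Result 1 is proved.

### 2.2. The hyper-exponential stage

Consider the impact, and let $g(t)=e^{-\lambda t/2}\sin(\omega t)/\omega$. By (5), the sums $U_n=\sum_{k\ge n}u_k$ converge uniformly and are uniformly bounded. Summing Duhamel's formula over sites gives

$$U_1=Ag,\qquad U_{n+1}(t)=\int_0^tg(t-t')f_n(t')\,dt',\qquad r_n=U_n-2U_{n+1}+U_{n+2}. \tag{14}$$

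We first bound the amplitudes from below. Let $W_n(t)=\sup\{|U_k(t')|:k\ge n,\ t'\le t\}$. By (14), there is $t_0>0$, independent of $n$, such that on $[0,t_0]$

$$\tfrac12\le\dot g\le1,\qquad W_{n+1}\le\tfrac12t^2(4W_n)^\delta\le\tfrac16W_n .$$

Suppose that $U_n$ is nonnegative and nondecreasing on $[0,t_0]$, as $U_1$ is. Then $W_n=\max(U_n,W_{n+1})$, which forces $W_n=U_n$. It follows that $r_n\ge U_n/2$ and $u_n\ge5U_n/6$. By (14), $U_{n+1}$ is also nonnegative and nondecreasing. These statements therefore hold for every $n$.

With $t_n=t_0(1-2^{-n})$, restrict the integral in (14) to $[t_n,t_{n+1}]$:

$$U_{n+1}(t_{n+1})\ge t_0^2\,4^{-n-2}\big(U_n(t_n)/2\big)^\delta .$$

Take logarithms, divide by $\delta^{n+1}$ and sum. Since $\sum n\delta^{-n}<\infty$, we obtain

$$\inf_n\ \delta^{-n}\ln A_{\max}(n)>-\infty. \tag{15}$$

Next, let $B_n=\sup_{k\ge n}A_{\max}(k)$, which tends to zero by (5). Duhamel's formula and $\int_0^\infty|g|\le2/(\lambda\omega)$ give

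$$B_{n+1}\le DB_n^\delta,\qquad D=2^{\delta+2}/(\lambda\omega).$$

Hence $\delta^{-n}\ln(D^\beta B_n)$ is nonincreasing and eventually negative. It is bounded below by (15), so it has a finite negative limit. For large $n$ we have $B_{n+1}<B_n$, and so $B_n=A_{\max}(n)$. Result 2 is proved.

## 3. The reduced model in finite slow time

The saturating phase in the two-oscillator solution of [4] suggests the variables

$$z_n=\frac{e^{(\lambda/2-i\omega)t}\psi_n}{A},\qquad s=T\big(1-e^{-(\delta-1)\lambda t/2}\big),\qquad\theta=\omega t .$$

Section 2.1 shows that $\|z\|_{\ell^2}\le1$ for every excitation of size $A$. A prime will denote $d/ds$. By homogeneity of $f$, equation (3) is exactly

$$z_n'=Q_n(z,\theta):=J(z_{n-1}-z_n,\theta)-J(z_n-z_{n+1},\theta),\qquad J(v,\theta)=e^{-i\theta}f\big(\operatorname{Im}(e^{i\theta}v)\big), \tag{16}$$

with the first term omitted at $n=1$. The damping term has disappeared, and the whole history $0\le t<\infty$ occupies the finite interval $0\le s<T$. This is the mechanism of the arrest.

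The mean of $J(v,\theta)$ over $\theta$ is $-i\gamma P(v)$, where

$$P(v)=|v|^{\delta-1}v,\qquad \gamma=\frac{1+\sigma}{2\pi}\int_0^\pi\sin^{\delta+1}\theta\,d\theta .$$

The averaged system is thus the conservative DpS equation [6,7]:

$$a_n'=i\gamma\big[P(a_n-a_{n+1})-P(a_{n-1}-a_n)\big]. \tag{17}$$

We denote its right side by $\mathcal G(a)$ on $\mathbb Z$. On the half-line, where the bond $(0,1)$ is absent, we denote it by $G(a)$.

To control the averaging error, assume $\lambda,\varepsilon\le1$ and put

$$H(z,\theta)=\int_0^\theta\big(Q(z,\theta')-G(z)\big)d\theta',\qquad \nu=\frac{ds}{d\theta}=\frac\varepsilon\omega\Big(1-\frac sT\Big),\qquad Z=z-\nu H(z,\theta).$$

The function $H$ is $2\pi$-periodic in $\theta$ and $C^1$ in $z$. We have $Z(0)=z(0)$ and

$$Z'=G(z)-\nu'H-\nu\,(D_zH)\,Q .$$

Take any weighted $\ell^2$ norm whose weights at adjacent sites differ by a factor of at most $e$. The maps $Q,G,H$ vanish at zero and couple only neighbouring sites. They are therefore uniformly Lipschitz in this norm on sequences with uniformly bounded entries. Hence

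$$\|Z-z\|\le C\varepsilon\|z\|,\qquad \|Z'-G(Z)\|\le C\varepsilon(1+1/T)\|z\|. \tag{18}$$

During one period $2\pi/\omega$, the variable $z_n$ changes by $O(\varepsilon)$ and $e^{-\lambda t/2}=(1-s/T)^\beta$ changes by $O(\lambda)$. Meanwhile $\theta$ takes every phase. Therefore

$$\frac{A_{\max}(n)}A=\sup_{0\le s<T}\Big(1-\frac sT\Big)^\beta|z_n(s)|+O(\varepsilon+\lambda). \tag{19}$$

A first consequence is a similarity law for the impact. Let $a$ solve $a'=G(a)$ with $a(0)=(1,0,0,\dots)$. This solution has conserved $\ell^2$ norm and does not depend on $A$ or $\lambda$. Gronwall's inequality, (18) and (19) give, uniformly in $n$,

$$\frac{A_{\max}(n)}A=\max_{0\le s\le T}\Big(1-\frac sT\Big)^\beta|a_n(s)|+O\big(\lambda+\varepsilon e^{CT}\big). \tag{20}$$

For weak impacts, the whole normalized profile thus depends on $A$ and $\lambda$ only through $T$, up to this error. However, (20) is useful only for $T\lesssim\ln(1/\varepsilon)$. Result 3 requires a travelling wave and an argument that avoids the factor $e^{CT}$.

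### 3.1. Exact solitary waves

We seek a solution $a_n=\varphi(n-cs)$ of (17) on $\mathbb Z$, with no additional rotating phase. This choice leads to a convolution equation with a compactly supported kernel. Equations of that kind are used for granular solitary waves [11,12] and for anti-resonant waves in mass-in-mass chains [13]. Here the kernel is odd and imaginary, so positivity and rearrangement arguments are unavailable.

Define the symmetric operator

$$(\mathcal Kh)(x)=i\int_x^{x+1}h-i\int_{x-1}^xh ,$$

and let $\varrho=(\delta+1)/\delta\in(1,2)$. By Young's inequality, $\mathcal K$ maps $L^\varrho$ boundedly into $L^2\cap L^\infty$, and hence into the dual space $L^{\delta+1}$. Its Fourier symbol $-4\sin^2(k/2)/k$ is positive on $(-2\pi,0)$. Thus

$$\Lambda=\sup_{\|h\|_\varrho=1}\langle h,\mathcal Kh\rangle\in(0,\infty).$$

Ekeland's principle [14] states that, for a $C^1$ functional bounded below on a Banach space, any minimizing sequence can be changed by $o(1)$ so that the derivative tends to zero. Apply it to $\Lambda\|h\|_\varrho^2-\langle h,\mathcal Kh\rangle\ge0$. We obtain $h_j$ with

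$$\|h_j\|_\varrho\to1,\qquad \Lambda|h_j|^{\varrho-2}h_j-\mathcal Kh_j\to0\quad\text{in }L^{\delta+1}. \tag{21}$$

In particular, $\|\mathcal Kh_j\|_{\delta+1}\to\Lambda$. The norms $\|\mathcal Kh_j\|_2$ are bounded and $\delta+1>2$, so $\|\mathcal Kh_j\|_\infty$ is bounded away from zero. After translations, the same holds for $|\mathcal Kh_j(0)|$.

Pass to a subsequence with $h_j\rightharpoonup h$ in $L^\varrho$. Then $\mathcal Kh_j\to\mathcal Kh$ pointwise, and the continuous function $v=\mathcal Kh/\Lambda$ has $v(0)\ne0$. Along a further subsequence, (21) gives $h_j\to P(v)$ almost everywhere. The weak and almost-everywhere limits agree, so $h=P(v)$ and

$$\Lambda v=\mathcal KP(v). \tag{22}$$

Since $h\in L^\varrho$, the function $V(x)=\sup_{|x'|\ge x}|v(x')|$ tends to zero as $x\to\infty$. Equation (22) gives $V(x+1)\le(2/\Lambda)V(x)^\delta$. Iterating this inequality, we find that

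$$\varphi(x):=-\frac i\Lambda\int_{x-1}^xP(v)\qquad\text{satisfies}\qquad|\varphi(x)|\le C\exp\big(-\delta^{|x|}/C\big). \tag{23}$$

By (22), $\varphi(x)-\varphi(x+1)=v(x)$, so $\varphi\ne0$. Differentiation shows that $\varphi(n-cs)$ solves (17) with $c=\gamma\Lambda>0$.

Multiplying $\varphi$ by a number $l>0$ and $c$ by $l^{\delta-1}$ gives another solution. We use this freedom to make the conserved $\ell^2$ norm of the wave equal to $1/2$. This fixes $\varphi$ and $c$ in Result 3.

### 3.2. Perturbations of the wave

We do not assume that the wave is stable. Instead, we show that it has at most finitely many exponentially growing modes, and we remove them through the initial data. The moving exponential weight and the shifted period map follow Friesecke and Pego [15]. The removal is a finite-time version of the Lyapunov–Perron method.

Fix an integer $m$, and let $\Phi_n(s)=\varphi(n-m-cs)$ and $L(s)=D\mathcal G(\Phi(s))$. Introduce the norms

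$$|y|_s^2=\sum_{n\in\mathbb Z}e^{2(n-m-cs)}|y_n|^2,\qquad \|y\|_s^2=\sum_{n\in\mathbb Z}\max\big\{1,e^{2(n-m-cs)}\big\}|y_n|^2 .$$

Both are nonincreasing in $s$ for fixed $y$, and $|y|_s\le\|y\|_s$. By translation invariance, the constants below do not depend on $m$.

The real-linear operator $L(s)$ is tridiagonal. By (23), its entries decay faster than any exponential in $|n-m-cs|$. It is therefore compact on $Y=\{y:|y|_0<\infty\}$, is norm-continuous in $s$, and satisfies

$$\|L(s)y\|_s\le C|y|_s. \tag{24}$$

**Lemma.** *There are an integer $k$ and a finite-dimensional real space $\mathcal W$ of sequences supported in $|n-m|\le C$ with the following property. Let $T\ge1$ and $\|y^0\|_0\le\rho$, and let $R$ be continuous on $[0,T)$ with $\|R(s)\|_s\le\rho$. Then there is $w=\mathcal A(y^0,R)\in\mathcal W$ for which the solution of*

$$y'=L(s)y+R,\qquad y(0)=y^0+w$$

*satisfies*

$$\|w\|_0+\sup_{s<T}\|y(s)\|_s\le CT^k\rho. \tag{25}$$

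*The map $\mathcal A$ is linear, and is continuous under $L^1$ convergence of $R$.*

*Proof.* Let $(Sy)_n=y_{n-1}$, so that $L(s+1/c)=SL(s)S^{-1}$. Let $\mathcal U(s)$ be the propagator of $y'=Ly$ on $Y$, and put $M=S^{-1}\mathcal U(1/c)$.

The operator $S^{-1}$ has norm $1/e$ on $Y$, and $\mathcal U(1/c)-I=\int_0^{1/c}L\,\mathcal U\,ds$ is compact. By the analytic Fredholm theorem, the spectrum of the complexification of $M$ in $|\zeta|\ge1/2$ consists of finitely many eigenvalues of finite algebraic multiplicity.

Let $\Pi$ be the real, finite-rank spectral projection for $|\zeta|>1$, which may be zero. The Jordan blocks on the unit circle are finite in size and number. Hence there are $k\ge2$ and $\zeta_0>1$ such that, for all $j\ge0$,

$$\|M^j(I-\Pi)\|\le C(1+j)^{k-2},\qquad \|M^{-j}\Pi\|\le C\zeta_0^{-j}. \tag{26}$$

Finitely supported sequences are dense in $Y$. We may therefore choose a space $\mathcal W$ of such sequences that $\Pi$ maps bijectively onto its range.

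Extend $R$ by zero for $s\ge T$, and put $y^{(j)}=S^{-j}y(j/c)$. Then $|y^{(j)}|_0=|y(j/c)|_{j/c}$. Duhamel's formula gives

$$y^{(j+1)}=My^{(j)}+R^{(j)},\qquad |R^{(j)}|_0\le C\rho,$$

where $R^{(j)}$ depends linearly and $L^1$-continuously on $R$ and vanishes for $j\ge cT$. Define $w\in\mathcal W$ by

$$\Pi(y^0+w)=-\sum_{l\ge0}M^{-l-1}\Pi R^{(l)} .$$

Then $\|w\|_0\le C\rho$, and $\Pi y^{(j)}=-\sum_{l\ge j}M^{j-l-1}\Pi R^{(l)}$ has norm at most $C\rho$. By (26), the norm of $(I-\Pi)y^{(j)}$ is at most $C(1+j)^{k-1}\rho$. Propagating over a fraction of a period gives $|y(s)|_s\le CT^{k-1}\rho$ for $s<T$.

Finally, (24) and the monotonicity of the norms give

$$\|y(s)\|_s\le\|y(0)\|_0+\int_0^s\big(C|y(s')|_{s'}+\rho\big)ds'\le CT^k\rho.\qquad\blacksquare$$

### 3.3. The arrested breather

We now prove Result 3. Put

$$\alpha=\min(1,\delta-1),\qquad \kappa=\min\Big(\frac{\alpha}{4k},\frac1{4\beta}\Big).$$

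Let $\varepsilon$ be small and $1\le T\le\varepsilon^{-\kappa}$. Then $\lambda\le2\beta\varepsilon$.

Let $y^0_n=-\Phi_n(0)$ for $n\notin[1,2m]$, and $y^0_n=0$ otherwise. By (23), we can choose $m=O(\ln\ln(1/\varepsilon))$ so that $\mathcal W$ is supported in $[1,2m]$ and

$$\|y^0\|_0\le\varepsilon,\qquad (1+|x|)^\beta|\varphi(x)|\le\varepsilon\quad\text{for }|x|\ge m-1. \tag{27}$$

For $w\in\mathcal W$ with $\|w\|_0\le\sqrt\varepsilon$, start the chain from

$$z(0)=\Phi(0)+y^0+w .$$

This state is supported in $[1,2m]$. It has $2E_1(0)\le A^2(\|z(0)\|_{\ell^2}^2+C\varepsilon)\le A^2$, so it is an excitation of size $A$ and width $2m$.

Extend $z$, $Z$ and $G$ by zero to $n\le0$. The norm $\|z(s)\|_s$ is finite, since $|z_n|\le x_n\le\chi(\xi_n)$ for $n\ge 2m$. The right side of (16) is Lipschitz uniformly in $\theta$, so $z$ depends continuously on $(w,s)$ in this norm.

Set $y=Z-\Phi$ and $R_w=y'-Ly$. Then $y(0)=y^0+w$ and

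$$R_w=\big[Z'-G(Z)\big]+\big[G(Z)-\mathcal G(Z)\big]+\big[\mathcal G(\Phi+y)-\mathcal G(\Phi)-Ly\big].$$

Suppose that $\|y\|_s\le1$. The three brackets are estimated as follows.

- By (18), $\|z\|_s\le2\|Z\|_s\le C$, and the first bracket is $O(\varepsilon)$.
- The second bracket comes from the missing bond. It is supported at $n=0,1$, where the weight is 1. Its entries have modulus $\gamma|Z_1|^\delta\le\gamma(\varepsilon+\|y\|_s)^\delta$, by (27).
- The third bracket is $O(\|y\|_s^{1+\alpha})$, because $DP$ is $\alpha$-Hölder on bounded sets and $\sup_n|y_n|\le\|y\|_s$.

Consequently,

$$\|R_w(s)\|_s\le C\big(\varepsilon+\|y(s)\|_s^{1+\alpha}\big)\qquad\text{whenever }\|y(s)\|_s\le1. \tag{28}$$

Let $\tilde R_w$ be $R_w$ multiplied by a continuous cutoff function of $\|y(s)\|_s$. The cutoff takes values in $[0,1]$, equals 1 up to $\sqrt\varepsilon$, and vanishes above $2\sqrt\varepsilon$. By (28), the Lemma applies to $y^0$ and $\tilde R_w$ with $\rho=C\varepsilon^{(1+\alpha)/2}$. For small $\varepsilon$, the right side of (25) satisfies

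$$CT^k\rho\le C\varepsilon^{\alpha/4}\sqrt\varepsilon\le\tfrac12\sqrt\varepsilon. \tag{29}$$

The map $w\mapsto\mathcal A(y^0,\tilde R_w)$ is continuous by dominated convergence. By (29), it maps the finite-dimensional ball $\|w\|_0\le\sqrt\varepsilon$ into itself. Brouwer's theorem gives a fixed point $w$.

For this $w$, let $\tilde y$ solve $\tilde y'=L\tilde y+\tilde R_w$ with $\tilde y(0)=y(0)$. By the Lemma, $\|\tilde y\|_s\le\sqrt\varepsilon/2$ on $[0,T)$. As long as $\|y\|_s\le\sqrt\varepsilon$, the cutoff is inactive, and uniqueness gives $y=\tilde y$. By continuity, $\|y\|_s$ never reaches $\sqrt\varepsilon$. Together with (18), this gives $z_n=\Phi_n+O(\sqrt\varepsilon)$ on all of $[0,T)$, which is (8).

To obtain (9), put $d=n-m$, $\xi=d-N_*$ and $x=d-cs$ in (19):

$$\frac{A_{\max}(n)}A=\max_{\xi\le x\le d}\Big(\frac{x-\xi}{N_*}\Big)^\beta|\varphi(x)|+O(\sqrt\varepsilon).$$

For $n\ge2m$ and $x>d$, we have $(x-\xi)/N_*\le C(1+x)$. By (27), removing the restriction $x\le d$ changes the maximum by $O(\varepsilon)$. Also $N_*^\beta\sqrt\varepsilon=O(\varepsilon^{1/4})$ by the choice of $\kappa$. This proves (9) and completes the proof of Result 3.

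Formula (9) contains both stages. Let $\mu=\max|\varphi|$. By (23),

$$\Psi(\xi)\sim\mu|\xi|^\beta\quad(\xi\to-\infty),\qquad \Psi(\xi)\le C\exp(-\delta^{\xi}/C)\quad(\xi\ge0).$$

The crossover therefore occupies $O(1)$ sites around $m+N_*$. Its amplitude scale is

$$AN_*^{-\beta}=\Big(\frac{\lambda\omega^\delta}{2c\beta}\Big)^{1/(\delta-1)},$$

which is independent of $A$. For Hertzian contact it is of order $\lambda^2$.

Finally, let $\varepsilon\to0$ with $\ln\ln(1/\varepsilon)\ll T\le\varepsilon^{-\kappa}$. Then (9) and (23) give, uniformly for $n\ge2m$ and for each fixed $0<\eta<\mu$,

$$A_{\max}(n)=\mu A\Big(1-\frac n{N_*}\Big)_+^{1/(\delta-1)}+o(A),\qquad n_{\rm arrest}(\eta)=\Big(1-\Big(\frac\eta\mu\Big)^{\delta-1}+o(1)\Big)\frac{2c}{\delta-1}\,\frac{A^{\delta-1}}\lambda . \tag{30}$$

These are the laws (1), now for exact solutions of the chain. In this regime, (6) and (30) show that the greatest depth reached by excitations of size $A$ and width $2m$ has exact order $A^{\delta-1}/\lambda$.

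## 4. Conclusions

Damping and homogeneous coupling leave the chain only a finite amount of slow time. As a result, every localized excitation is arrested, and the power law proposed in [4] is an upper envelope with explicit constants. For weak excitations the envelope is attained up to constants, while for strong ones the depth grows with a smaller exponent. The analysis also gives two features outside the two-oscillator model: the exact tail rate $\delta^n$ and the crossover profile $\Psi$.

Results 1 and 2 and the similarity law (20) apply directly to the single-site impact. Result 3 uses a prepared state of the first $O(\ln\ln(1/\varepsilon))$ oscillators, which act as a striker on the rest of the chain. Since the DpS equation has pinned breathers [8], a lower bound should not be expected for all excitations. For the single-site impact we have not proved one. Equation (20) relates that question to the long-time behaviour of one solution of the conservative DpS equation.

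The exponent $\kappa$ is positive but not explicit, because it depends on the Jordan structure of the neutral modes of the wave. We have not determined whether the law persists for $T>\varepsilon^{-\kappa}$, or whether the bound for strong excitations is sharp.
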